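\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Wh}{{\rm Wh}_\psi}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\msc}[1]{\mathscr{#1}}
\newcommand{\mfr}[1]{\mathfrak{#1}}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\wt}[1]{\overline{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\angb}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sr}{\mathsf{r}}
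\newcommand{\sx}{\mathsf{x}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Weyl group representations and Whittaker space]{Weyl group representations and Whittaker space of genuine principal series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Brylinski--Deligne cover of a split $p$-adic group of degree prime to $p$, we determine the Whittaker dimension of every irreducible constituent of every genuine principal series, one Weyl orbit at a time. The inducing character may be singular and of any depth. The dimension is a pairing against a monomial representation built from Gauss sums. For regular characters, the other member of the pairing is a sum of Kazhdan--Lusztig representations. This proves a conjecture of Gao and shows that its persistence hypothesis is necessary. In the setting of that conjecture we also give explicit bases of the Whittaker spaces.
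\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a split linear $p$-adic group, genericity in the principal series is governed by the Weyl group $W$. Rodier \cite{Rod} labelled the constituents of a regular principal series by unions of Weyl chambers and located the generic one. Barbasch and Moy \cite{BM} detected generic Iwahori-spherical representations by the sign character of the finite Hecke algebra.

For an $n$-fold cover $\wt{G}$, the space $\Wh(\pi)$ of Whittaker functionals of an irreducible genuine representation $\pi$ can be large, and one asks for its dimension. For theta representations this was studied by Kazhdan and Patterson \cite{KP} and by Gao \cite{Ga1}. In \cite{Ga2}, Gao found that for regular unramified principal series the answer involves the cell representations of Kazhdan and Lusztig \cite{KL}. He treated unitary unramified principal series in \cite{Ga3}.

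Later work has gone through the Iwahori component of the Gelfand--Graev representation, which was described by Gao, Gurevich and Karasiewicz \cite{GGK1} and by Buciumas and Patnaik \cite{BP}. For certain covers of ${\rm GL}_r$ and ${\rm Sp}_{2r}$, this expresses Whittaker dimensions of Iwahori-spherical representations in terms of quantum affine algebras \cite{GGK2, Buc}. Hecke algebras for ramified genuine principal series are studied in \cite{Wa}. The Whittaker space for ramified characters is raised as a problem in \cite{Li}, already for theta representations.

\subsection{The main results}
We first recall the conjecture of \cite{Ga2}. Let $\chi$ be an unramified genuine character of the center $Z(\wt{T})$ of the covering torus. The Whittaker space of the principal series $I(\chi)$ has a basis indexed by a finite set $\msc{X}_{Q,n}$ on which $W$ acts, and the scattering matrices of intertwining operators have one block for each orbit $\OO\subset \msc{X}_{Q,n}$. If $\chi$ is regular, then every constituent $\pi_\Gamma$ of $I(\chi)$ is the image of an intertwining operator, and $\dim\Wh(\pi_\Gamma)_\OO$ is defined as the rank of the $\OO$-block. Let $\Phi(\chi)$ be the set of roots at which $I(\chi)$ reduces. Assuming that $\Phi(\chi)$ consists of simple roots and that $\OO$ is persistent (see \S\ref{SS:pers}), \cite[Conjecture 1.1]{Ga2} asserts that
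\begin{equation}\label{E:Gao}
\dim \Wh(\pi_\Gamma)_\OO=\angb{\sigma^\OO_{\msc{X}}}{\sigma_\Gamma}_W.
\end{equation}
Here $\sigma_\msc{X}^\OO$ is the permutation representation on $\OO$, and $\sigma_\Gamma$ is the Kazhdan--Lusztig representation of a union $W_\Gamma$ of right cells.

The main theorem of \cite{Ga2} gives \eqref{E:Gao} for the two extreme constituents, and gives its sum over all $\OO$ when every orbit is persistent. It reduces the general case to an exactness statement, \cite[Conjecture 4.7]{Ga2}. In \cite{GGK1} an analogue of \eqref{E:Gao} is proved for splitting orbits, with a different definition of the $\OO$-part; the comparison of the two definitions is left there as a conjecture.

We prove \eqref{E:Gao} as a special case of a formula that requires none of its four hypotheses: $\chi$ need not be unramified or regular, $\Phi(\chi)$ is arbitrary, and so is $\OO$. Throughout, $\wt{G}$ is any $n$-fold Brylinski--Deligne cover of a split connected reductive group with $p\nmid n$, and $\psi$ is any nondegenerate character. There is no other condition on $p$.

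In \S\ref{S:cg}--\S\ref{S:scat} we show that the phases of the Gauss sums in the scattering matrices define an action of $W$. It covers a twisted action of $W$ on the genuine characters of the maximal compact subgroup of $\wt{T}$, and from now on $\OO$ denotes an orbit of this action. Write the irreducible representation of $\wt{T}$ with central character $\chi$ as $\tau\otimes|\cdot|^\nu$, with $\tau$ unitary and $\nu$ real. In \S\ref{S:Wh} we obtain explicit monomial representations $\sigma_\tau^\OO$ of a central extension $\widehat{W}_\tau$ of the stabilizer of $\tau$ in $W$. Every constituent $\pi$ of $I(\chi)$ gives a simple module over a graded Hecke algebra, and by restriction a representation $\sigma_\pi$ of $\widehat{W}_\tau$.

\begin{thm}[Proposition \ref{P:exact} and Theorem \ref{T:main}]\label{T:A}
Let $\chi$ be any genuine character of $Z(\wt{T})$. On finite length representations whose constituents occur in the $I({}^w\chi)$, $w\in W$, the functor $\Wh(-)$ is a direct sum of exact functors $\Wh(-)_\OO$, extending the decomposition for principal series. For every irreducible constituent $\pi$ of $I(\chi)$ and every orbit $\OO$,
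$$\dim \Wh(\pi)_\OO=\angb{\sigma_\tau^\OO}{\sigma_\pi}_{\widehat{W}_\tau}.$$
\end{thm}

In \S\ref{S:KL} we compute $\sigma_\pi$ for regular $\chi$. The reflections in $\Phi(\chi)$ are then Coxeter generators of a group $W(\chi)$, which need not be parabolic in $W$ and which lifts canonically to $\widehat{W}_\tau$. The constituents $\pi_S$ of $I(\chi)$ are indexed by the subsets $S\subset\Phi(\chi)$. Let $\sigma_S$ be the sum of the Kazhdan--Lusztig representations of $W(\chi)$ over the right cells with left descent set $S$.

\begin{thm}[Theorem \ref{T:reg}]\label{T:B}
For every regular genuine $\chi$, every $S\subset \Phi(\chi)$ and every orbit $\OO$,
$$\dim \Wh(\pi_S)_\OO=\angb{\sigma_\tau^\OO}{\sigma_S}_{W(\chi)}.$$
\end{thm}

In the setting of \cite{Ga2} we obtain the following.

\begin{thm}[Theorems \ref{T:conj} and \ref{T:basis}]\label{T:C}
\leavevmode
\begin{enumerate}
\item[(i)] Conjectures 1.1 and 4.7 of \cite{Ga2} are true.
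\item[(ii)] For every orbit $\OO$ that is not persistent, \eqref{E:Gao} fails for some regular unramified $\chi$ with $\Phi(\chi)$ the set of all simple roots.
\item[(iii)] Under the hypotheses of \eqref{E:Gao}, the space $\Wh(\pi_\Gamma)_\OO$ has an explicit basis. Given $y\in\OO$, it is indexed by those $w\in W_\Gamma$ that have minimal length in $w\cdot{\rm Stab}_W(y)$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{T:A} has two steps.
\begin{enumerate}
\item[(S1)] We write the Whittaker coinvariants of $\pi$ as $M(\pi)\otimes_\HH P_1$. Here $\HH$ is the graded Hecke algebra, and it acts on $P_1$ through the scattering matrices.
\item[(S2)] We replace $q$ by $q^\epsilon$ in the scattering matrices, keeping the phases of the Gauss sums. This deforms $P_1$ through modules $P_\epsilon$ over the \emph{same} algebra $\HH$, and $P_0$ is induced from $\bigoplus_\OO\sigma_\tau^\OO$. Semicontinuity, combined with a count over all constituents of $I(\chi)$, shows that $\epsilon=0$ and $\epsilon=1$ give the same dimensions.
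\end{enumerate}
In \S\ref{S:eg} we work out two examples for covers of ${\rm G}_2$.

\subsection{Consequences and some remarks}
\begin{enumerate}
\item[(R1)] A natural parametrization of $\Wh(\pi_\Gamma)$ is asked for in \cite[\S1.2]{Ga2}. Proposition \ref{P:model} gives one for all orbits and all depths, whenever $\chi$ is regular and $\Phi(\chi)$ consists of simple roots. Theorem \ref{T:C} (iii) is deduced from it.
\item[(R2)] If $\chi$ is unramified and $\OO$ is free, then $\sigma^\OO_\tau$ is a positive multiple of the twisted regular representation, so $\Wh(\pi)_\OO\neq0$ for every constituent $\pi$. With \cite[Proposition 6.2]{Ga2}, this gives \cite[Conjecture 6.9 (i)]{Ga2}. For a different conductor of $\psi$, this lower bound is already known, see \cite{GGK1, Kar}.
\item[(R3)] Several tools are adapted from elsewhere. Building Hecke algebras from intertwining operators follows Heiermann \cite{Hei} and Solleveld \cite{Sol}; see \cite{HW} for covers. For unramified characters, Proposition \ref{P:deform} is the Chinta--Gunnells action \cite{CG} with generic parameters, and our proof follows the method of Sahi, Stokman and Venkateswaran \cite{SSV}.
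\item[(R4)] We do not remove the hypothesis $p\nmid n$, which is also made in \cite{Ga2}. Without it the maximal compact subgroup of $\wt{T}$ is in general not abelian, and the orbits $\OO$ are not defined. For singular $\chi$, the computation of $\sigma_\pi$ is a problem about graded Hecke algebras with equal parameters, which we do not pursue.
\end{enumerate}

\section{Covering group}\label{S:cg}

\subsection{Covering group and covering torus}
Let $F$ be a finite extension of $\Q_p$, with ring of integers $O$, uniformizer $\varpi$ and residue field of size $q$. Let $G$ be a split connected reductive group over $F$ with Borel subgroup $B=TU$. Write $X$ and $Y$ for the character and cocharacter lattices of $T$, and $\Delta\subset\Phi_+\subset\Phi$ for the simple roots, the positive roots and all roots. The Weyl group $W$ has length function $l$ and longest element $w_G$. Put $\Phi_w=\set{\alpha>0: w\alpha<0}$. For $S\subset\Phi$, let $W(S)$ be the group generated by the reflections $w_\alpha$, $\alpha\in S$.

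Fix a character $\psi$ of $F$ of conductor $O$ and a nondegenerate character of $U$, also denoted by $\psi$. Choose the Chevalley--Steinberg system $\set{e_\alpha}$ so that $\psi(e_\alpha(x))=\psi(x)$ for $\alpha\in\Delta$. Haar measures on $F$ and on unipotent groups give volume one to the $O$-points.

Assume $\mu_n\subset F^\times$ and $p\nmid n$. Let $\wt{G}$ be an $n$-fold Brylinski--Deligne cover of $G$, with quadratic form $Q$ on $Y$ and associated bilinear form $B_Q$. We view $\mu_n$ inside $\C^\times$, and $\wt{H}$ denotes the preimage of a subgroup $H\subset G$. For the facts in this subsection see \cite{BD, GG} and \cite[\S2--\S3]{Ga2}. Root subgroups have canonical liftings $\wt{e}_\alpha$, compatible with conjugation. Put
$$\wt{w}_\alpha(a)=\wt{e}_\alpha(a)\wt{e}_{-\alpha}(-a^{-1})\wt{e}_\alpha(a),\qquad \wt{w}_\alpha=\wt{w}_\alpha(1),\qquad \wt{h}_\alpha(a)=\wt{w}_\alpha(a)\wt{w}_\alpha^{-1}.$$
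Then
$$\wt{w}_\alpha(a)^{-1}=\wt{w}_\alpha(-a)=\wt{w}_{-\alpha}(a^{-1}),\qquad \wt{h}_\alpha(a)\wt{h}_\alpha(b)=(a,b)_n^{Q(\alpha^\vee)}\,\wt{h}_\alpha(ab),$$
and the commutator on $\wt{T}$ is $[y(a),y'(b)]=(a,b)_n^{B_Q(y,y')}$. The product of the $\wt{w}_\alpha$ along a reduced word for $w$ depends only on $w$ and is denoted by $\wt{w}$.

Let $Y_{Q,n}=\set{y\in Y: B_Q(y,Y)\subset n\Z}$ and $\msc{X}_{Q,n}=Y/Y_{Q,n}$. Put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. The vectors $n_\alpha\alpha^\vee$ form a root system and span a sublattice $Y_{Q,n}^{sc}\subset Y_{Q,n}$. Let $N$ be the normalizer of $T$. The map $a\mapsto\wt{h}_\alpha(a^{n_\alpha})$ is a homomorphism into $Z(\wt{T})$, and an element of $\wt{N}$ over $w\in W$ conjugates it to the corresponding map for $w\alpha$. We write
$$\sx_\alpha=\wt{h}_\alpha(\varpi^{n_\alpha}),\qquad\text{so that}\quad \sx_{-\alpha}=\sx_\alpha^{-1}.$$

Let $T^0\subset T$ be the maximal compact subgroup. Since $p\nmid n$, the group $\wt{T}^0$ is abelian, and $Z(\wt{T})\wt{T}^0$ is maximal abelian in $\wt{T}$. An irreducible genuine representation $(\tau,E)$ of $\wt{T}$ is determined by its central character and is induced from a character of $Z(\wt{T})\wt{T}^0$. Hence
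$$E=\bigoplus_{\theta\in\msc{X}_\tau}E_\theta,$$
where the $E_\theta$ are lines on which $\wt{T}^0$ acts by distinct characters $\theta$. Conjugation by $\wt{T}$ makes $\msc{X}_\tau$ a torsor under $\msc{X}_{Q,n}$. For $\nu\in X\otimes\C$, put $\tau_\nu=\tau\otimes|\cdot|^\nu$, where $|y(a)|^\nu=|a|^{\angb{y}{\nu}}$. For $g\in\wt{N}$, put ${}^g\tau(t)=\tau(g^{-1}tg)$, acting on the same space $E$.

Fix an $\wt{N}$-orbit $\Xi$ of genuine characters of $\wt{T}^0$; it is finite. We only consider $\tau$ with $\msc{X}_\tau\subset\Xi$. Let
$$\mca{B}=\bigoplus_{\theta\in\Xi}\ \bigoplus_{g\in\wt{N}/\wt{T}^0}\C\, g\one_\theta$$
be the corresponding summand of the Hecke algebra of $\wt{N}$. The $\one_\theta$ are orthogonal idempotents with sum $1$. They satisfy $t\one_\theta=\theta(t)\one_\theta$ for $t\in\wt{T}^0$, and $g\one_\theta g^{-1}=\one_{g\theta}$. The subalgebra $\mca{A}$ spanned by the $t\one_\theta$ with $t\in\wt{T}$ acts in every $\tau$. When needed, we invert the central element $\prod_{\alpha\in\Phi}(1-\sx_\alpha)$, which is not a zero divisor.

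\subsection{Walls}
Let $\wt{N}^0$ be generated by $\wt{T}^0$ and the $\wt{w}_\alpha$. The group $\wt{N}/\wt{T}^0=Y\rtimes W$ acts on $V=Y\otimes\R$, with $\wt{N}^0$ acting linearly and $y(\varpi)$ acting as translation by $y$. For $\alpha\in\Phi$ and $k\in\Z$, consider the hyperplane and the set
$$H=H_{\alpha,k}=\set{x\in V:\angb{x}{\alpha}=k},\qquad \wt{N}_H=\set{\wt{w}_\alpha(a): a\in\varpi^kO^\times}.$$
We say that $H$ has direction $\alpha$. The set $\wt{N}_H$ depends only on $H$ and is stable under inversion. Its elements act on $V$ by the reflection $s_H$, and $g\wt{N}_Hg^{-1}=\wt{N}_{gH}$ for $g\in\wt{N}$. For $u\in O^\times$, the relations above give
\begin{equation}\label{E:shell}
\wt{w}_\alpha(-u^{-1}\varpi^k)\one_\theta=\theta_{\alpha,k}(u)\,\wt{w}_\alpha(-\varpi^k)\one_\theta,
\end{equation}
where $\theta_{\alpha,k}(u)=(u,\varpi)_n^{-kQ(\alpha^\vee)}\theta(\wt{h}_\alpha(u))$ is a character of $O^\times$.

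We call $H=H_{\alpha,k}$ a \emph{$\theta$-wall} if $\theta_{\alpha,k}$ is trivial. Equivalently, $g\one_\theta$ is the same for all $g\in\wt{N}_H$; we denote this element by $r_H$. Let $\Phi_\theta$ be the set of roots $\alpha$ such that $\theta\circ\wt{h}_\alpha$ is trivial on $(O^\times)^{n_\alpha}$. The character $(\cdot,\varpi)_n^{Q(\alpha^\vee)}$ generates the dual of $O^\times/(O^\times)^{n_\alpha}$. So $\theta$-walls $H_{\alpha,k}$ exist exactly when $\alpha\in\Phi_\theta$, and then $k$ runs over one class modulo $n_\alpha$. One has
\begin{equation}\label{E:shift}
r_{H_{\alpha,k+n_\alpha}}=\sx_\alpha r_{H_{\alpha,k}}=r_{H_{\alpha,k}}\sx_\alpha^{-1}.
\end{equation}

Since $\wt{T}^0$ normalizes $\wt{N}_H$, the elements of $\wt{N}_H$ fix $\theta$ whenever $H$ is a $\theta$-wall. Also $r_H^2=\one_\theta$, and $gr_Hg^{-1}=r_{gH}$ for the $g\theta$-wall $gH$. Hence the $\theta$-walls are the reflecting hyperplanes of an affine Weyl group $W^{\rm aff}_\theta$ with linear part $W(\Phi_\theta)$.

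A family of involutions indexed by the reflections of a Coxeter group, and compatible with conjugation, satisfies the Coxeter relations. Indeed, $(ss')^m=1$ says that the conjugate $(ss')^{m-1}s$ of $s$ or $s'$ equals $s'$. Thus $s_H\mapsto r_H$ extends to a homomorphism
$$r: W_\theta^{\rm aff}\longrightarrow(\one_\theta\mca{B}\one_\theta)^\times .$$

Lastly, let $c_\alpha(\theta)$ be the least $c\ge1$ such that $\theta\circ\wt{h}_\alpha$ is trivial on $1+\varpi^cO$, and put
$$\rho_\theta=\frac12\sum_{\alpha>0}c_\alpha(\theta)\,\alpha^\vee\in V.$$
As $1+\varpi O\subset F^{\times n}$, we have $c_{w\alpha}(g\theta)=c_\alpha(\theta)$ for $g\in\wt{N}$ over $w$. In particular $c_\alpha(\theta)$, like $\Phi_\theta$, is the same for all $\theta\in\msc{X}_\tau$.

\section{Scattering matrix and Gauss sums}\label{S:scat}

\subsection{Scattering matrix}
For a smooth genuine representation $(\tau,E)$ of $\wt{T}$, let $I(\tau)$ be its normalized induction to $\wt{G}$. If $\tau$ is irreducible with central character $\chi$, we also write $I(\chi)$. We use the standard properties of Jacquet modules and intertwining integrals, which hold for covers; see \cite{BZ, KP, BJ, Mc}.

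Let $\pi_\psi$ denote the $(U,\psi)$-coinvariants of $\pi$. This functor is exact, and $\Wh(\pi)=(\pi_\psi)^*$. Only the big Bruhat cell contributes to $I(\tau)_\psi$. Hence the Jacquet integral
$$J(f)=\int_U f(\wt{w}_G^{-1}u)\psi(u)^{-1}du,$$
taken over a sufficiently large compact open subgroup, induces $I(\tau)_\psi\simeq E$; see \cite{CS, Mc}.

For $g\in\wt{N}^0$ over $w$, the operator $T(g,\tau_\nu):I(\tau_\nu)\to I(({}^g\tau)_{w\nu})$ is the meromorphic continuation of
$$T(g,\tau_\nu)f(g')=\int_{U\cap wU^-w^{-1}}f(g^{-1}ug')\,du,$$
where $U^-$ is opposite to $U$. It is multiplicative in $g$ when lengths add. Regularity in $\nu$ always refers to the restriction of functions to the preimage of $G(O)$.

For $\alpha\in\Delta$, consider the integral
$$\sG_\alpha=\int_{F^\times}\wt{w}_\alpha(a^{-1})\psi(-a)\frac{da}{|a|}=\wt{w}_\alpha\int_{F^\times}\wt{h}_\alpha(a)\psi(-a)\frac{da}{|a|},$$
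read as a series according to the valuation of $a$. By \eqref{E:shell},
\begin{equation}\label{E:series}
\sG_\alpha\one_\theta=\sum_{k\in\Z}\g_{\alpha,k}(\theta)\,\wt{w}_\alpha(-\varpi^k)\one_\theta,\qquad \g_{\alpha,k}(\theta)=\int_{O^\times}\theta_{\alpha,k}(u)\psi(u\varpi^{-k})\,du.
\end{equation}
For $k\le0$, the coefficient is $1-q^{-1}$ if $H_{\alpha,k}$ is a $\theta$-wall, and is zero otherwise. For $k\ge1$, it vanishes unless $k=c:=c_\alpha(\theta)$. The remaining coefficient $\g_\alpha(\theta):=\g_{\alpha,c}(\theta)$ equals $-q^{-1}$ if $H_{\alpha,1}$ is a $\theta$-wall, and has absolute value $q^{-c/2}$ otherwise.

Define $\sm_\alpha,\sr_\alpha\in\mca{B}$ by
$$\sm_\alpha\one_\theta=-\frac{\g_\alpha(\theta)}{|\g_\alpha(\theta)|}\,\wt{w}_\alpha(-\varpi^{c})\one_\theta,\qquad
\sr_\alpha\one_\theta=\begin{cases} r_{H_{\alpha,k_0}}&\text{if }\alpha\in\Phi_\theta,\\ 0&\text{otherwise,}\end{cases}$$
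where $k_0$ is the largest $k\le 0$ for which $H_{\alpha,k}$ is a $\theta$-wall. Summing the geometric series by \eqref{E:shift}, we get
\begin{equation}\label{E:G}
\sG_\alpha\one_\theta=\Big(-|\g_\alpha(\theta)|\,\sm_\alpha+(1-q^{-1})\,\sr_\alpha(1-\sx_\alpha)^{-1}\Big)\one_\theta .
\end{equation}
The following is a basis-free form of \cite[Lemma I.3.3]{KP} and \cite[Theorem 4.2]{Ga2}, valid in every depth.

\begin{lm}\label{L:scat}
Let $\tau$ be irreducible.
\begin{enumerate}
\item[(i)] For $\alpha\in\Delta$, the map $f\mapsto T(\wt{w}_\alpha,\tau_\nu)f-\tau_\nu(\wt{w}_\alpha^{-1}\sG_\alpha)\circ f$ is entire in $\nu$.
\item[(ii)] The product $\sG_w$ of the $\sG_\alpha$ along a reduced word for $w$ depends only on $w$. For $g\in\wt{N}^0$ over $w$, one has $J\circ T(g,\tau_\nu)=\tau_\nu(g^{-1}\sG_w)\circ J$.
\end{enumerate}
\end{lm}
\begin{proof}
From $\wt{w}_\alpha^{-1}\wt{e}_\alpha(a^{-1})=\wt{e}_\alpha(-a)\wt{h}_\alpha(a)\wt{e}_{-\alpha}(a)$ we obtain, in the domain of convergence,
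$$T(\wt{w}_\alpha,\tau_\nu)f(g')=\int_{F^\times}\tau_\nu(\wt{h}_\alpha(a))f(\wt{e}_{-\alpha}(a)g')\frac{da}{|a|}.$$
Poles come only from small $a$, where $f(\wt{e}_{-\alpha}(a)g')=f(g')$ and $\psi(-a)=1$. This gives (i).

Next, $\wt{e}_{-\alpha}(a)\wt{w}_G^{-1}=\wt{w}_G^{-1}\wt{e}_{\alpha'}(-a)$ with $\alpha'=-w_G\alpha\in\Delta$. Take $f$ supported in the big cell and a large compact open subgroup $U_0\subset U$. The integral of $f(\wt{e}_{-\alpha}(a)\wt{w}_G^{-1}u)\psi(u)^{-1}$ over $U_0$ is $\psi(-a)J(f)$ if $e_{\alpha'}(a)\in U_0$, and is zero otherwise. This proves the formula in (ii) for $g=\wt{w}_\alpha$. By multiplicativity, it holds for all $g$ and any reduced word. Finally, the $\tau_\nu$ separate the elements of $\mca{A}\one_\theta$ for $\theta\in\msc{X}_\tau$, because the functions $q^{-\angb{y}{\nu}}$ are linearly independent. So $\sG_w$ does not depend on the word.
\end{proof}

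\subsection{Twisted Weyl action}

\begin{lm}\label{L:m}
\leavevmode
\begin{enumerate}
\item[(i)] The map $w_\alpha\mapsto\sm_\alpha$ extends to a homomorphism $W\to\mca{B}^\times$, $w\mapsto\sm_w$. One has $\sm_w\one_\theta=\zeta g\one_\theta$, where $|\zeta|=1$ and $g\in\wt{N}$ lies over $w$ and satisfies $g(\rho_\theta)=\rho_{g\theta}$.
\item[(ii)] If $\alpha\in\Delta\cap\Phi_\theta$, then $\angb{\rho_\theta}{\alpha}=1$.
\item[(iii)] If $H$ is a $\theta$-wall of direction $\beta$ containing $\rho_\theta$, then $\sm_{w_\beta}\one_\theta=r_H$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $c=c_\alpha(\theta)$, $g=\wt{w}_\alpha(-\varpi^c)$ and $\omega=\theta_{\alpha,c}$. Then $\omega(u)=\theta(g^{-1}\wt{w}_\alpha(-u^{-1}\varpi^c))$, and conjugation by $g$ inverts the argument of $\theta$. So $(g\theta)_{\alpha,c}=\omega^{-1}$, whence $\g_\alpha(g\theta)\g_\alpha(\theta)=\omega(-1)|\g_\alpha(\theta)|^2$. Also $g^2\one_\theta=\omega(-1)\one_\theta$ by \eqref{E:shell}. Thus $\sm_\alpha^2=1$.

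Let $w=w_{\alpha_l}\cdots w_{\alpha_1}$ be reduced and put $\beta_i=w_{\alpha_1}\cdots w_{\alpha_{i-1}}\alpha_i$, so that $\Phi_w=\set{\beta_1,\dots,\beta_l}$. Expand $\sG_w\one_\theta$ by \eqref{E:series}. The term indexed by $(k_1,\dots,k_l)$ acts on $V$ by $x\mapsto w(x-\sum k_i\beta_i^\vee)$, and it vanishes unless $k_i\le c_{\beta_i}(\theta)$ for all $i$. Since the $\beta_i$ are positive, exactly one term acts by $x\mapsto w(x-\sum_{\beta\in\Phi_w}c_\beta(\theta)\beta^\vee)$. That term is a positive multiple of $(-1)^l\sm_{\alpha_l}\cdots\sm_{\alpha_1}\one_\theta$. By Lemma \ref{L:scat}, this product is independent of the word up to a positive scalar. The scalar is one, as the product has the form $\zeta g\one_\theta$ with $|\zeta|=1$. So $w\mapsto \sm_w$ is a homomorphism.

For $g=\wt{w}_\alpha(-\varpi^c)$, we have $\rho_{g\theta}=w_\alpha(\rho_\theta)+c\alpha^\vee=g(\rho_\theta)$, because $w_\alpha$ permutes $\Phi_+-\set{\alpha}$. This completes (i).

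If $\alpha\in\Delta\cap\Phi_\theta$, then $c=1$, and $w_\alpha$ fixes the restriction of $\theta$ to the pro-$p$ part of $\wt{T}^0$. Hence $\rho_{g\theta}=\rho_\theta$, which gives (ii).

For (iii), conjugation by a suitable $\sm_u$ reduces us, by (i), to $\beta\in\Delta$. Then $H=H_{\beta,1}$ by (ii), so $\g_\beta(\theta)=-q^{-1}$ and the claim follows.
\end{proof}

We define the twisted action of $W$ on $\Xi$ by
$$\sm_w\one_\theta=\one_{w[\theta]}\sm_w.$$
For an orbit $\OO\subset\Xi$, put $\one_\OO=\sum_{\theta\in\OO}\one_\theta$ and $E_\OO=\tau(\one_\OO)E$. Through $J$, this decomposes $I(\tau)_\psi$ and $\Wh(I(\tau))$ into $\OO$-parts. By \eqref{E:G}, the idempotent $\one_\OO$ commutes with every $\sG_w$. Hence intertwining operators respect this decomposition.

\subsection{A deformation}
For $\epsilon\in\R$, put $v=q^{-\epsilon}$ and define
\begin{equation}\label{E:Geps}
\sG^\epsilon_\alpha\one_\theta=\Big(-|\g_\alpha(\theta)|^\epsilon\,\sm_\alpha+(1-v)\,\sr_\alpha(1-\sx_\alpha)^{-1}\Big)\one_\theta .
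\end{equation}
Thus $\sG^1_\alpha=\sG_\alpha$, and $\sG_\alpha^\epsilon$ commutes with every $\one_\OO$.

\begin{prop}\label{P:deform}
The product $\sG_w^\epsilon$ of the $\sG^\epsilon_\alpha$ along a reduced word for $w$ depends only on $w$. Moreover,
$$(\sG_\alpha^\epsilon)^2\one_\theta=\begin{cases} v^{c_\alpha(\theta)}\one_\theta&\text{if }\alpha\notin\Phi_\theta,\\[3pt]
\dfrac{(\sx_\alpha-v)(\sx_\alpha^{-1}-v)}{(1-\sx_\alpha)(1-\sx_\alpha^{-1})}\,\one_\theta&\text{if }\alpha\in\Phi_\theta.\end{cases}$$
\end{prop}
\begin{proof}
We begin with the square, and drop the subscript $\alpha$. The case $\alpha\notin\Phi_\theta$ is clear. If $H_{\alpha,1}$ is a $\theta$-wall, then $\sr\one_\theta=\sm\sx\one_\theta$ by \eqref{E:shift}. So $\sG^\epsilon\one_\theta=\sm(\sx-v)(1-\sx)^{-1}\one_\theta$, and the formula follows. In the remaining case, reflection in $H_{\alpha,1}$ carries the wall defining $\sr\one_{w_\alpha[\theta]}$ to $H_{\alpha,k_0+n_\alpha}$. Hence $\sr\sm\one_\theta=\sm\sr\sx^{-1}\one_\theta$, and the cross terms in the square cancel. What is left is $v+(1-v)^2(1-\sx)^{-1}(1-\sx^{-1})^{-1}$, as claimed.

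We prove the first assertion in two steps.

\emph{Step 1: removing the Gauss sums.} Fix $\theta$, and let $\mca{L}$ be the space of coinvariants of $\mca{B}\one_\theta$ under left multiplication by the $\sm_u$, $u\in W$. Each summand $\wt{u}\mca{A}\one_\theta$ maps isomorphically onto $\mca{L}$. Give $g\one_\theta$ the degree $g^{-1}(\rho_{g\theta})\in V$. By Lemma \ref{L:m} (i) the degree descends to $\mca{L}$, which becomes a sum of lines $\mca{L}_x$, $x\in\rho_\theta+Y$. Right multiplication by $r_H$ maps $\mca{L}_x$ to $\mca{L}_{s_Hx}$. It is the identity on $\mca{L}_x$ when $x\in H$, by $gr_H=r_{gH}g$ and Lemma \ref{L:m} (iii). Point stabilizers in $W_\theta^{\rm aff}$ are generated by reflections. So we can choose basis vectors $[x]\in\mca{L}_x$ with $[x]r_H=[s_Hx]$ for all $\theta$-walls $H$.

Let $g\one_\theta$ have degree $x$, with $g$ over $u$, and let $\beta=u^{-1}\alpha$. By Lemma \ref{L:m} (ii), the $g\theta$-walls $H_{\alpha,k}$ with $k\le0$ are the images under $g$ of the $\theta$-walls $H_{\beta,k}$ with $k<\angb{x}{\beta}$. Hence left multiplication by $-\sG_\alpha^\epsilon$ on $\wt{u}\mca{A}\one_\theta$ induces the following operator $D_\beta$ on the localization of $\mca{L}$. If $\beta\notin\Phi_\theta$, it is the scalar $v^{c_\beta(\theta)/2}$. If $\beta\in\Phi_\theta$, then
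$$D_\beta[x]=v^{\delta}[x]-(1-v)\sum_{k<\angb{x}{\beta}}[s_{H_{\beta,k}}x].$$
Here the sum is a geometric series over $\theta$-walls, and $\delta=1$ if $x$ lies on a $\theta$-wall of direction $\beta$, while $\delta=1/2$ otherwise.

With $\beta_1,\dots,\beta_l$ as in the proof of Lemma \ref{L:m}, we must show that $D_{\beta_l}\cdots D_{\beta_1}$ depends only on $w$. The $\beta_i$ are the walls crossed by a minimal gallery. Those lying in $\Phi_\theta$ therefore form the analogous sequence for a reduced word of an element of $W(\Phi_\theta)$, and this element depends only on $w$. Move the origin of $V$ to a special point of $W_\theta^{\rm aff}$, so that $W(\Phi_\theta)$ acts on the $[x]$. Then $D_\beta$ commutes with the translations in $W_\theta^{\rm aff}$, and $uD_\beta u^{-1}=D_{u\beta}$ for $u\in W(\Phi_\theta)$. It thus suffices to prove the braid relations for the operators $w_\beta D_\beta$, with $\beta$ simple in $\Phi_\theta\cap\Phi_+$.

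\emph{Step 2: an affine Hecke algebra.} Let $Z_\beta$ be translation by $n_\beta\beta^\vee$, and put $m_\beta(x)=\angb{x}{\beta}/n_\beta$. Define $\sT_\beta=w_\beta D_\beta+(v-1)(1-Z_\beta^{-1})^{-1}$. Explicitly,
\begin{equation}\label{E:DL}
\sT_\beta[x]=v^\delta[w_\beta x]+(1-v)\frac{Z_\beta-Z_\beta^{1-\lceil m_\beta(x)\rceil}}{1-Z_\beta}[x].
\end{equation}
Every $W^{\rm aff}_\theta$-orbit contains a point $x_0$ with $-1\le m_\gamma(x_0)\le0$ for all positive $\gamma\in\Phi_\theta$. For $x\in W(\Phi_\theta)x_0$, put $[x]'=v^{j/2}[x]$, where $j$ is the number of positive $\gamma\in\Phi_\theta$ with $0<m_\gamma(x)<1$. Then \eqref{E:DL} becomes
$$\sT_\beta[x]'=\begin{cases}[w_\beta x]'&\text{if }m_\beta(x)<0,\\ v[x]'&\text{if }m_\beta(x)=0,\\ v[w_\beta x]'+(v-1)[x]'&\text{if }m_\beta(x)>0.\end{cases}$$
So the $[x]'$ span a module $\mca{L}_0$ over the Hecke algebra of $W(\Phi_\theta)$ with parameter $v$. It is the module induced from the character $\sT_\beta\mapsto v$ of the parabolic subalgebra attached to $x_0$.

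Induce $\mca{L}_0$ to the affine Hecke algebra, in the Bernstein presentation with the $Z_\beta$ as lattice generators. The induced module maps onto the span of the $[x]$, $x\in W_\theta^{\rm aff}x_0$. This map commutes with the $\sT_\beta$, because $w_\beta D_\beta$ is $w_\beta$-semilinear over the translations, which is exactly the Bernstein relation. Hence $\mca{L}$ is a module over the affine Hecke algebra. The $w_\beta D_\beta$ are its standard intertwining elements, and these satisfy the braid relations by \cite[Proposition 5.2]{Lus}.
\end{proof}

\section{Whittaker space of the irreducible constituents}\label{S:Wh}

Every irreducible genuine representation of $\wt{T}$ is of the form $\tau_\nu$, with $\tau$ unitary and $\nu\in X\otimes\R$. From now on $(\tau,E)$ is unitary and irreducible, with central character $\chi_0$.

\subsection{The representation $\sigma_\tau$}
Let $W_\tau\subset W$ be the stabilizer of $\chi_0$. Consider the group of pairs $(g,\phi)\in\wt{N}\times{\rm GL}(E)$ such that $\phi\tau(t)\phi^{-1}=\tau(gtg^{-1})$ for all $t\in\wt{T}$. Its quotient by the subgroup of pairs $(t,\tau(t))$ is a central extension
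$$1\to\C^\times\to\widehat{W}_\tau\to W_\tau\to1.$$
In all our representations of $\widehat{W}_\tau$, the group $\C^\times$ acts by the identity character. These representations are semisimple, and $\angb{-}{-}$ denotes the dimension of $\Hom$. For $g$ over $w$, define
\begin{equation}\label{E:sigma}
\sigma_\tau(g,\phi)=\phi\circ\tau(g^{-1}\sm_w).
\end{equation}
By Lemma \ref{L:m}, this is a representation of $\widehat{W}_\tau$ on $E$. It sends $E_\theta$ to $E_{w[\theta]}$, so it is monomial. Let $\sigma_\tau^\OO$ be the subrepresentation on $E_\OO$.

Put
$$\Phi_\tau=\set{\beta\in\Phi:\ \chi_0(\wt{h}_\beta(a^{n_\beta}))=1\text{ for all }a\in F^\times}=\set{\beta\in\Phi_\theta:\chi_0(\sx_\beta)=1},$$
where $\theta\in\msc{X}_\tau$. Let $\beta\in\Phi_\tau$, let $H$ be a $\theta$-wall of direction $\beta$, and let $g\in\wt{N}_H$. For any other such choice $(H',g')$, the element $g^{-1}g'$ acts trivially on $E_\theta$ by \eqref{E:shift}. Taking $g'=tgt^{-1}$ with $t\in Z(\wt{T})$ shows that $w_\beta\in W_\tau$.

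Let $\hat{w}_\beta$ be the class of $(g,\phi)$, where $\phi$ is normalized to be the identity on $E_\theta$. It does not depend on $(H,g)$ by the above. It does not depend on $\theta$, as one sees by conjugating with $(t,\tau(t))$. Moreover $\hat{w}_\beta^2=1$, and $\hat{w}\hat{w}_\beta\hat{w}^{-1}=\hat{w}_{w\beta}$ for $\hat{w}\in\widehat{W}_\tau$ over $w$. Thus $w_\beta\mapsto\hat{w}_\beta$ extends to a splitting, by which we view $W(\Phi_\tau)$ as a normal subgroup of $\widehat{W}_\tau$. Then
$$\widehat{W}_\tau=W(\Phi_\tau)\rtimes\widehat{R}_\tau,$$
where $\widehat{R}_\tau$ is the stabilizer of $\Phi_\tau^+=\Phi_\tau\cap\Phi_+$. Let $\Delta_\tau$ be the base of $\Phi_\tau^+$.

\subsection{Normalized operators}
Write $z_\alpha(\nu)=n_\alpha\angb{\alpha^\vee}{\nu}$. For $\epsilon\neq0$ and $\theta\in\msc{X}_\tau$, set
$$d_\alpha^\epsilon=\begin{cases}-v^{c_\alpha(\theta)/2}&\text{if }\alpha\notin\Phi_\theta,\\ (x-v)/(1-x)&\text{if }\alpha\in\Phi_\theta,\end{cases}\qquad\text{where } x=\tau_{\epsilon\nu}(\sx_\alpha)=\chi_0(\sx_\alpha)v^{z_\alpha(\nu)}.$$
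For $g\in\wt{N}^0$ over $w$, define
$$\NN(g,\tau,\nu)=\frac{T(g,\tau_\nu)}{\prod_{\alpha\in\Phi_w}d^1_\alpha},\qquad \NN^\epsilon(g,\tau,\nu)=\frac{\tau_{\epsilon\nu}(g^{-1}\sG^\epsilon_w)}{\prod_{\alpha\in\Phi_w}d_\alpha^\epsilon}.$$
Then $J\circ\NN=\NN^1\circ J$. By Proposition \ref{P:deform}, the element $(\sG^\epsilon_\alpha)^2$ acts in $\tau_{\epsilon\nu}$ by $d^\epsilon_\alpha d^\epsilon_{-\alpha}$. Therefore
\begin{equation}\label{E:cocycle}
\NN^\epsilon(g'g,\tau,\nu)=\NN^\epsilon(g',{}^g\tau,w\nu)\circ\NN^\epsilon(g,\tau,\nu)\qquad\text{for all }g,g'\in\wt{N}^0.
\end{equation}
The same relation holds for $\NN$. Indeed, the composite of the operators for $\wt{w}_\alpha$ and $\wt{w}_\alpha^{-1}$ is a scalar for generic $\nu$, and the scalar can be read off after applying $J$.

For $\hat{w}\in\widehat{W}_\tau$ represented by $(g,\phi)$ with $g\in\wt{N}^0$, put
$$\NN(\hat{w},\nu)=\phi\circ\NN(g,\tau,\nu):I(\tau_\nu)\to I(\tau_{w\nu}),$$
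and define $\NN^\epsilon(\hat{w},\nu)\in{\rm End}(E)$ likewise. These operators are independent of the representative and satisfy the cocycle relation on $\widehat{W}_\tau$. Moreover, $\NN^\epsilon(\hat{w},\nu)$ preserves every $E_\OO$.

In the next lemma, an operator built from $\NN$ is called regular if it is holomorphic at all real $\nu$. An operator built from $\NN^\epsilon$ is called regular if it extends analytically to all real $(\epsilon,\nu)$, including $\epsilon=0$.

\begin{lm}\label{L:regular}
\leavevmode
\begin{enumerate}
\item[(i)] If $\Phi_w\cap\Phi_\tau=\emptyset$, then $\NN(g,\tau,\nu)$ and $\NN^\epsilon(g,\tau,\nu)$ are regular with regular inverses, and $\NN^0(g,\tau,\nu)=\tau(g^{-1}\sm_w)$.
\item[(ii)] If $\beta\in\Delta_\tau$, then $(1-z_\beta)\NN(w_\beta,\nu)$ and $(1-z_\beta)\NN^\epsilon(w_\beta,\nu)$ are regular, and equal the identity on $z_\beta=0$. Moreover $(1-z_\beta)\NN^0(w_\beta,\nu)=1-z_\beta\,\sigma_\tau(w_\beta)$.
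\end{enumerate}
\end{lm}
\begin{proof}
For (i), by \eqref{E:cocycle} it suffices to treat $g=\wt{w}_\alpha$ with $\alpha\in\Delta-\Phi_\tau$. If $\alpha\in\Phi_\theta$, then $\chi_0(\sx_\alpha)\neq1$ has absolute value one, so $1-x$ and $x-v$ do not vanish at real points. In all cases, $d^\epsilon_\alpha$ is therefore a unit, with value $-1$ at $\epsilon=0$. Now use \eqref{E:Geps} and Lemma \ref{L:scat} (i).

For (ii), suppose first that $\beta=\alpha\in\Delta$. Write $z=z_\alpha(\nu)$ and $[z]=(1-v^z)/(1-v)$. For $g\in\wt{N}_{H_{\alpha,k}}$, one has $\tau_{\epsilon\nu}(\wt{w}_\alpha^{-1}g)=v^{-kz/n_\alpha}\tau(\wt{w}_\alpha^{-1}g)$. If $(\wt{w}_\alpha,\phi)$ represents $\hat{w}_\alpha$, then $\phi\circ\tau(\wt{w}_\alpha^{-1}\sr_\alpha)=1$ by the definition of $\hat{w}_\alpha$. Hence, for $e\in E_\theta$,
\begin{equation}\label{E:rank1}
\NN^\epsilon(w_\alpha,\nu)e=\frac{v^{-k_0z/n_\alpha}\,e-[z]\,|\g_\alpha(\theta)|^\epsilon\,v^{-z/n_\alpha}\,\sigma_\tau(w_\alpha)e}{1-[z]}.
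\end{equation}
The function $[z]$ is analytic in $(\epsilon,z)\in\R^2$ and equals $z$ at $\epsilon=0$. It has positive derivative in $z$, with $[0]=0$ and $[1]=1$. So $(1-z)/(1-[z])$ and $[z]/z$ are analytic and nowhere zero. This proves the claims for $\NN^\epsilon$. By Lemma \ref{L:scat} (i), the operator $\NN(w_\alpha,\nu)$ differs from composition with $\NN^1(w_\alpha,\nu)$ by $[z]/(1-[z])$ times an entire operator. This proves the claims for $\NN$.

In general, some Weyl chamber of $\Phi$ lies in the positive chamber of $\Phi_\tau$ and has the hyperplane of $\beta$ as a wall. So there is $u\in W$ with $u\beta\in\Delta$ and $\Phi_u\cap\Phi_\tau=\emptyset$. Put $\tau'={}^{\wt{u}}\tau$. The map $(g,\phi)\mapsto(\wt{u}g\wt{u}^{-1},\phi)$ identifies $\widehat{W}_\tau$ with $\widehat{W}_{\tau'}$ and sends $\hat{w}_\beta$ to $\hat{w}_{u\beta}$. By \eqref{E:cocycle}, the operators for $\beta$ and for $u\beta$ are intertwined by $\NN(\wt{u},\tau,\cdot)$, respectively by $\NN^\epsilon(\wt{u},\tau,\cdot)$. By (i) these are regular and invertible, and at $\epsilon=0$ the latter is the constant $\tau(\wt{u}^{-1}\sm_u)$, which intertwines $\sigma_\tau$ with $\sigma_{\tau'}$. So the general case follows from the simple one.
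\end{proof}

\subsection{The representation $\sigma_\pi$}
Fix a $W_\tau$-orbit $\mfr{o}\subset X\otimes\R$. Let $\mca{R}$ be the product of the rings of formal power series on $X\otimes\C$ at the points of $\mfr{o}$, and let $\mca{K}$ be its total ring of fractions. Form the twisted crossed product of $\mca{K}$ with $W_\tau$. It is spanned over $\mca{K}$ by elements $\NN_{\hat{w}}$, $\hat{w}\in\widehat{W}_\tau$, with $\C^\times$ identified with the scalars. Put
$$\s_{w_\beta}=\frac{z_\beta+1}{z_\beta}\,\NN_{w_\beta}-\frac{1}{z_\beta}\quad(\beta\in\Delta_\tau),\qquad \s_{\hat{w}}=\NN_{\hat{w}}\quad(\hat{w}\in\widehat{R}_\tau).$$
By \cite[Proposition 5.2]{Lus}, this extends to a homomorphism $\hat{w}\mapsto\s_{\hat{w}}$ on $\widehat{W}_\tau$. Choosing a lift $\hat{w}$ of each $w\in W_\tau$, we obtain the completed graded Hecke algebra
$$\HH=\bigoplus_{w\in W_\tau}\mca{R}\,\s_{\hat{w}},\qquad \s_{w_\beta}f-w_\beta(f)\s_{w_\beta}=-\frac{f-w_\beta(f)}{z_\beta}\quad(f\in\mca{R}).$$

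Let $t\in\wt{T}$ act on $\mca{R}$ by the function $\nu\mapsto|t|^\nu$. Put $\Pi=I(\tau\otimes\mca{R})$, the space of formal sections of the family $I(\tau_\nu)$ along $\mfr{o}$. The crossed product acts on $\Pi\otimes_\mca{R}\mca{K}$ by
$$(\NN_{\hat{w}}f)(w\nu)=\NN(\hat{w},\nu)f(\nu).$$
In the same way it acts on $E\otimes\mca{K}$ through $\NN^\epsilon$. This includes $\epsilon=0$, where the cocycle relation holds by continuity.

\begin{prop}\label{P:H}
The algebra $\HH$ preserves $\Pi$ and commutes with $\wt{G}$. For every $\epsilon\in\R$ it preserves $E_\OO\otimes\mca{R}$. Call this module $P_\epsilon^\OO$, and put $P_\epsilon=\bigoplus_\OO P_\epsilon^\OO$. Then:
\begin{enumerate}
\item[(i)] for $h\in\HH$ and $f\in E\otimes\mca{R}$, each Taylor coefficient of $hf\in P_\epsilon$ is analytic in $\epsilon$;
\item[(ii)] $P_1\simeq\Pi_\psi$ and $P_0^\OO\simeq\HH\otimes_{\widehat{W}_\tau}\sigma_\tau^\OO$.
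\end{enumerate}
\end{prop}
\begin{proof}
We have $z_\beta\s_{w_\beta}=\NN_{w_\beta}(1-z_\beta)-1$. By Lemma \ref{L:regular} (ii), this operator takes formal sections to formal sections divisible by $z_\beta$. Together with Lemma \ref{L:regular} (i), applied to $\widehat{R}_\tau$, this gives the stability assertions and (i). The first isomorphism in (ii) is induced by $J$. At $\epsilon=0$ and for a constant $e\in E$, we find
$$z_\beta\s_{w_\beta}e=(1+z_\beta\sigma_\tau(w_\beta))e-e,\qquad \s_{\hat{w}}e=\sigma_\tau(\hat{w})e\quad(\hat{w}\in\widehat{R}_\tau).$$
So $\widehat{W}_\tau$ acts on constants by $\sigma_\tau$, which gives the second isomorphism.
\end{proof}

Let $\mca{C}$ be the category of finite length representations of $\wt{G}$ whose irreducible constituents occur in some $I(\tau_\nu)$ with $\nu\in\mfr{o}$. For $\pi\in\mca{C}$, define a right $\HH$-module and a representation of $\widehat{W}_\tau$ by
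$$M(\pi)=\Hom_{\wt{G}}(\Pi,\pi),\qquad \sigma_\pi=M(\pi)^*,$$
where $\hat{w}$ acts through $\s_{\hat{w}}$. For $\nu\in\mfr{o}$, let $\ev_\nu\in M(I(\tau_\nu))$ be evaluation at $\nu$.

\begin{lm}\label{L:M}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\nu\in\mfr{o}$ and $w\in W$. Then $I({}^{\wt{w}}(\tau_\nu))$ is isomorphic to some $I(\tau_{\nu'})$ with $\nu'\in\mfr{o}$, compatibly with $\OO$-parts. Every irreducible $\pi\in\mca{C}$ is a quotient of some $I(\tau_{\nu'})$.
\item[(ii)] The functor $M$ is exact, and $\ev_\nu$ induces $\C_\nu\otimes_\mca{R}\HH\simeq M(I(\tau_\nu))$.
\item[(iii)] If $\pi$ is irreducible, then $M(\pi)$ is simple. Its $\mca{R}$-weights are the $\nu\in\mfr{o}$ such that $\pi$ is a quotient of $I(\tau_\nu)$.
\end{enumerate}
\end{lm}
\begin{proof}
For (i), write $w=uw'$ with $w'\in W(\Phi_\tau)$ and $\Phi_u\cap\Phi_\tau=\emptyset$, and apply Lemma \ref{L:regular} (i). The second claim follows, because every constituent of $I(\tau_\nu)$ is a quotient of some $I({}^{\wt{w}}(\tau_\nu))$.

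For (ii), let $V_\pi$ be the dual of the normalized Jacquet module of $\pi^\vee$. Duality and Frobenius reciprocity give $M(\pi)=\Hom_{\wt{T}}(E\otimes\mca{R},V_\pi)$. Fix $\theta\in\msc{X}_\tau$. The module $E\otimes\mca{R}$ is induced from the $Z(\wt{T})\wt{T}^0$-module $E_\theta\otimes\mca{R}$. The latter is the completion of $\one_\theta\mca{A}\one_\theta\simeq\C[Y_{Q,n}]$ at the central characters of the $\tau_\nu$, $\nu\in\mfr{o}$, and these characters are distinct. So $M(\pi)$ is the sum of the corresponding generalized eigenspaces in $\one_\theta V_\pi$. Hence $M$ is exact, and the geometric lemma gives $\dim M(I(\tau_\nu))=|W_\tau|$.

It remains to show that the $\ev_\nu\circ\s_{\hat{w}}$, $w\in W_\tau$, are linearly independent. Expanding along a reduced word, we get
$$\s_{\hat{w}}\in\NN_{\hat{w}}\prod_{\beta\in\Phi_w\cap\Phi_\tau}\frac{z_\beta-1}{z_\beta}+\sum_{l(w')<l(w)}\NN_{\hat{w}'}\,\mca{K}.$$
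The condition on lengths holds because each $w'$ that occurs is reached from $w$ by steps $u\mapsto uw_\beta$ with $\beta\in\Phi_\tau^+$ and $u\beta<0$, and each such step lowers the length in $W$. Since $d^1_\beta=(1-[z_\beta])/[z_\beta]$ for $\beta\in\Phi_\tau$, the leading term is the unnormalized operator $\phi\circ T(\wt{w},\cdot)$ times a unit of $\mca{R}$.

Given a nontrivial linear relation, choose $w$ of maximal length occurring in it. Take $f\in\Pi$ whose restriction to the preimage of $G(O)$ is constant in $\nu$, and which is supported in a small neighbourhood of $\wt{B}\wt{w}^{-1}$. We may arrange that its support misses the cells of $w'^{-1}$ for all $w'\neq w$ with $l(w')\le l(w)$, and that $T(\wt{w},\tau_\nu)f(1)$ is nonzero and independent of $\nu$. Applying the relation to $f$ and evaluating at $1\in\wt{G}$ gives a contradiction. This proves (ii).

For (iii), an $\mca{R}$-eigenvector of weight $\nu$ in $M(\pi)$ is the same as a nonzero map $I(\tau_\nu)\to\pi$. Such a map is onto, so the eigenvector generates $M(\pi)$ by (ii). Finally, $M(\pi)\neq0$ by (i).
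\end{proof}

\subsection{The formula}

\begin{prop}\label{P:exact}
For $\pi\in\mca{C}$, the natural map $\kappa_\pi:M(\pi)\otimes_\HH P_1\to\pi_\psi$ is an isomorphism. Hence $\Wh(-)$ is the direct sum of the exact functors
$$\Wh(\pi)_\OO:=\big(M(\pi)\otimes_\HH P_1^\OO\big)^*.$$
For every principal series in $\mca{C}$, this is the decomposition into $\OO$-parts given by $J$.
\end{prop}
\begin{proof}
For $I=I(\tau_\nu)$ with $\nu\in\mfr{o}$, Lemma \ref{L:M} (ii) gives
\begin{equation}\label{E:total}
M(I)\otimes_\HH P_\epsilon^\OO=\C_\nu\otimes_\mca{R}P^\OO_\epsilon=E_\OO\qquad\text{for every }\epsilon .
\end{equation}
So $\kappa_I$ is an isomorphism compatible with $J$. With Lemma \ref{L:M} (i), this proves the last assertion. It also shows that $\kappa_\pi$ is onto for irreducible $\pi$, and hence for all $\pi$ by induction on the length.

Write an irreducible $\pi$ as $I/I'$. Since $\kappa_I$ is bijective and $\kappa_{I'}$ is onto, right exactness shows that $\kappa_\pi$ is bijective. For general $\pi$, right exactness bounds the dimension of the source of $\kappa_\pi$ by the corresponding sum over composition factors, which is $\dim\pi_\psi$. So $\kappa_\pi$ is bijective. A direct summand of an exact functor is exact.
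\end{proof}

\begin{thm}\label{T:main}
For every $\pi\in\mca{C}$ and every orbit $\OO$, one has
$$\dim\Wh(\pi)_\OO=\angb{\sigma_\tau^\OO}{\sigma_\pi}_{\widehat{W}_\tau}.$$
In particular, $\dim\Wh(\pi)=\angb{\sigma_\tau}{\sigma_\pi}_{\widehat{W}_\tau}$.
\end{thm}
\begin{proof}
Put $a_\pi(\epsilon)=\dim M(\pi)\otimes_\HH P^\OO_\epsilon$. By Propositions \ref{P:exact} and \ref{P:H} (ii),
$$a_\pi(1)=\dim\Wh(\pi)_\OO,\qquad a_\pi(0)=\dim M(\pi)\otimes_{\widehat{W}_\tau}\sigma^\OO_\tau=\angb{\sigma_\tau^\OO}{\sigma_\pi}.$$
Both are additive in $\pi$. So it suffices to treat the composition factors $\pi_1,\dots,\pi_m$ of one $I(\tau_\nu)$, listed with multiplicity.

The space $M(\pi_i)\otimes_\HH P^\OO_\epsilon$ is a quotient of the finite-dimensional space $M(\pi_i)\otimes_\mca{R}(E_\OO\otimes\mca{R})$, which does not depend on $\epsilon$. The kernel is spanned by the vectors $\xi h\otimes f-\xi\otimes hf$, and these are analytic in $\epsilon$ by Proposition \ref{P:H} (i). Therefore $a_{\pi_i}(\epsilon)$ takes its minimum value $a_i$ outside a discrete subset of $\R$. Choose $\epsilon$ outside all these subsets. Then \eqref{E:total} and right exactness give
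$$\dim E_\OO\le\sum_i a_i .$$
On the other hand, for $\epsilon\in\set{0,1}$, additivity and \eqref{E:total} give
$$\sum_i a_i\le\sum_i a_{\pi_i}(\epsilon)=\dim E_\OO.$$
Hence $a_{\pi_i}(0)=a_i=a_{\pi_i}(1)$ for every $i$.
\end{proof}

\section{Kazhdan--Lusztig representations and regular principal series}\label{S:KL}

\subsection{Regular characters}
Let $\chi$ be the central character of $\tau_\nu$, with $\nu$ real, and let $\mfr{o}=W_\tau\nu$. In this subsection $\chi$ is regular, that is, ${}^w\chi\neq\chi$ for all $w\neq1$. Then $W_\tau$ acts freely on $\mfr{o}$, and $z_\beta(\nu)\neq0$ for all $\beta\in\Phi_\tau$. Put
$$\Phi(\chi)=\set{\beta\in\Phi:\chi(\wt{h}_\beta(a^{n_\beta}))=|a|\text{ for all }a}=\set{\beta\in\Phi_\tau:z_\beta(\nu)=1},$$
and let $W(\chi)=W(\Phi(\chi))$, a subgroup of $W(\Phi_\tau)\subset\widehat{W}_\tau$.

\begin{lm}\label{L:Levi}
The set $\Phi(\chi)$ is conjugate under $W(\Phi_\tau)$ to a subset of $\Delta_\tau$.
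\end{lm}
\begin{proof}
The $z_\beta$ with $\beta\in\Phi_\tau$ form a root system. Let $\mfr{l}$ be the semisimple Lie algebra whose roots are those lying in the span of $\Sigma=\set{z_\beta:\beta\in\Phi(\chi)}$. Let $h$ be the element of its Cartan subalgebra with $z_\beta(h)=2z_\beta(\nu)$. No root vanishes on $h$, so no difference of two elements of $\Sigma$ is a root. These elements are therefore pairwise non-acute. They lie in an open half-space, so they are linearly independent.

It follows that a sum $e$ of root vectors for $\Sigma$ lies in an $\mfr{sl}_2$-triple with neutral element $h$. Moreover, the eigenvalues $0$ and $2$ of $h$ on $\mfr{l}$ both have multiplicity $|\Sigma|$. Hence $e$ is distinguished, and therefore even \cite[Lemma 8.2.1, Theorem 8.2.3]{CM}. So every root of $\mfr{l}$ takes a nonzero integer value at $\nu$, and $\Sigma$ is a base of the root system of $\mfr{l}$. It extends to a base of the whole system by \cite[VI.1.7, Proposition 24]{Bou}.
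\end{proof}

Thus $W(\chi)$ is a Weyl group with simple reflections indexed by $\Phi(\chi)$. For $S\subset\Phi(\chi)$, its elements with left descent set $S$ form a union of right cells. Let $\sigma_S$ be the sum of their Kazhdan--Lusztig representations, with the convention that the identity cell gives the trivial representation. These are the descent representations of Solomon \cite{So}. We only need the identity
\begin{equation}\label{E:cells}
\bigoplus_{S\subset S'\subset\Phi(\chi)}\sigma_{S'}\simeq\Ind_{W(S)}^{W(\chi)}\sgn,
\end{equation}
which determines them; see \cite[Proposition 3.15]{BV} and \cite[Corollary 6.5]{Ga2}.

For $w\in W$, put $S_w=\set{\beta\in\Phi(\chi):w\beta>0}$. Part (i) below is Rodier's classification \cite{Rod}, extended to covers in \cite{Ga2, Luo}. We reprove it along the way.

\begin{thm}\label{T:reg}
Let $\chi$ be regular.
\begin{enumerate}
\item[(i)] Each $I({}^w\chi)$ has a unique irreducible quotient, which depends only on $S=S_w$; call it $\pi_S$. The $\pi_S$, $S\subset\Phi(\chi)$, are distinct. They are the constituents of $I(\chi)$, and each occurs once.
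\item[(ii)] One has $\sigma_{\pi_S}\simeq\Ind_{\C^\times\times W(\chi)}^{\widehat{W}_\tau}\sigma_S$. Hence, for every orbit $\OO$,
$$\dim\Wh(\pi_S)_\OO=\angb{\sigma_\tau^\OO}{\sigma_S}_{W(\chi)}.$$
\end{enumerate}
\end{thm}
\begin{proof}
In $M(I(\tau_{\nu'}))$, $\nu'\in\mfr{o}$, every point of $\mfr{o}$ occurs exactly once as an $\mca{R}$-weight. By Lemma \ref{L:M}, each $I({}^w\chi)$ therefore has a unique irreducible quotient. For the same reason, these quotients are the constituents of any one $I({}^w\chi)$, each occurs once, and their sets of weights partition $\mfr{o}$.

If $\alpha\in\Delta$ and $\pm w^{-1}\alpha\notin\Phi(\chi)$, then $I({}^w\chi)\simeq I({}^{w_\alpha w}\chi)$ by Lemma \ref{L:regular} and the cocycle relation. The chambers with a given value of $S_w$ fill a convex cone. So the quotient depends only on $S_w$. Every subset of $\Phi(\chi)$ equals $S_w$ for some $w\in W(\chi)$.

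The remaining assertions are unchanged if $\nu$ is replaced by a $W(\Phi_\tau)$-conjugate. By Lemma \ref{L:Levi}, we may assume $\Phi(\chi)\subset\Delta_\tau$. Let $\HH_S\subset\HH$ be generated by $\mca{R}$ and the $\s_{w_\beta}$, $\beta\in S$. Since $z_\beta(\nu)=1$ for $\beta\in S$, the rules $f\mapsto f(\nu)$ and $\s_{w_\beta}\mapsto-1$ define a character of $\HH_S$. The induced module
$$M_S=\C\otimes_{\HH_S}\HH$$
is a quotient of $M(I(\chi))$. It has the basis $1\otimes\s_{\hat{w}^{-1}}$, where $w\in W_\tau$ and $S_w\supset S$. The ring $\mca{R}$ acts triangularly in this basis, with weights $w\nu$.

The $M(\pi)$ are simple, so the set of weights of $M_S$ is a union of their sets of weights. As this holds for every $S$, the set $S_w$ is constant on the weights $w\nu$ of each $M(\pi)$. This completes (i), and shows that the composition factors of $M_S$ are the $M(\pi_{S'})$ with $S'\supset S$. Restricting to $\widehat{W}_\tau$ gives
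$$\bigoplus_{S'\supset S}\sigma_{\pi_{S'}}\simeq\Ind_{\C^\times\times W(S)}^{\widehat{W}_\tau}\sgn .$$
Compare this with \eqref{E:cells} and use descending induction on $S$ to get the first claim of (ii). The second follows from Theorem \ref{T:main} and Frobenius reciprocity.
\end{proof}

\subsection{Unramified characters and persistent orbits}\label{SS:pers}
We now take the setting of \cite{Ga2}. A splitting of $\wt{G}$ over $G(O)$ is fixed, and $\chi$ is unramified. Let $\theta_0$ be the genuine character of $\wt{T}^0$ that is trivial on the lifted $T^0$. It is fixed by $\wt{N}^0$, and every $H_{\alpha,0}$ is a $\theta_0$-wall. Put $\theta_y=y(\varpi)\cdot\theta_0$. Then $y\mapsto\theta_y$ identifies $\msc{X}_{Q,n}$ with $\msc{X}_\tau=\Xi$. The $\theta_y$-walls are given by $\angb{x-y}{\alpha}\in n_\alpha\Z$, and $\rho_{\theta_y}=\rho:=\frac12\sum_{\alpha>0}\alpha^\vee$. By Lemma \ref{L:m} (i), our twisted action is
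$$w[y]=w(y-\rho)+\rho,$$
which is that of \cite{Ga2}. The functional indexed by $y$ in \cite[\S4.1]{Ga2} is $J$ followed by the coordinate on $E_{\theta_y}$. So the $\OO$-parts of principal series are the same here as there.

The orbit of $y$ is called \emph{persistent} if $w[y]-y\in Y_{Q,n}$ implies $w[y]-y\in Y_{Q,n}^{sc}$. This does not depend on the representative $y\in Y$, by \cite[Corollary 2.5]{Ga2}. Let $\chi_0^{sc}$ be the character of $Y_{Q,n}^{sc}$ obtained by applying $\tau\circ r$ to translations. Thus $\chi_0^{sc}(n_\alpha\alpha^\vee)=\chi_0(\sx_\alpha)$. Put
$$\Phi_y=\set{\alpha\in\Phi:\angb{y-\rho}{\alpha}\in n_\alpha\Z}.$$

\begin{lm}\label{L:pers}
Let $\OO$ be persistent. The stabilizer of $y\in\OO$ in $W$ is $W(\Phi_y)$. An element $w\in W(\Phi_\tau)$ fixing $y$ acts on $E_{\theta_y}$ by $\chi_0^{sc}(w[y]-y)$. Hence
\begin{equation}\label{E:char}
{\rm Tr}\,\sigma_\tau^\OO(w)=\sum_{y\in\OO^w}\chi_0^{sc}(w[y]-y)\qquad\text{for }w\in W(\Phi_\tau).
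\end{equation}
\end{lm}
\begin{proof}
Let $\theta=\theta_y$. Let $w_y$ and $w_\rho$ be the affine maps with linear part $w$ that fix $y$ and $\rho$ respectively. Then $w_y\in W_\theta^{\rm aff}$, and $w_\rho$ is $w_y$ followed by translation by $w[y]-y$. For $w\in W(\Phi_\tau)$, the canonical lift of $w$ is represented by $(g,\phi)$ with $g\one_\theta=r(w_y)$ and $\phi=1$ on $E_\theta$. So, for any orbit, an element $w\in W(\Phi_\tau)$ fixing $\theta$ acts on $E_\theta$ by the scalar
\begin{equation}\label{E:scalar}
\tau\big(r(w_y)^{-1}\sm_w\one_\theta\big).
\end{equation}

Suppose that $\OO$ is persistent and that $w\in W$ fixes $\theta$. Then $w_\rho\in W_\theta^{\rm aff}$. It fixes $\rho$, so it is a product of reflections in $\theta$-walls through $\rho$. These walls have directions in $\Phi_y$, which gives the first claim. By Lemma \ref{L:m} (iii), we also get $\sm_w\one_\theta=r(w_\rho)$. For $w\in W(\Phi_\tau)$, the scalar \eqref{E:scalar} is therefore $\chi_0^{sc}(w^{-1}(w[y]-y))$. This is the stated value, because $w$ fixes $\chi_0$.
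\end{proof}

\begin{thm}\label{T:conj}
\leavevmode
\begin{enumerate}
\item[(i)] Let $T$ be an intertwining operator between regular unramified principal series. The rank of the $\OO$-block of its scattering matrix is $\dim\Wh({\rm Im}\,T)_\OO$, and this is additive over the constituents of ${\rm Im}\,T$. That is, \cite[Conjecture 4.7]{Ga2} holds.
\item[(ii)] An orbit $\OO$ is persistent if and only if \eqref{E:Gao} holds for every regular unramified $\chi$ with $\Phi(\chi)\subset\Delta$ and every constituent of $I(\chi)$. In particular, \cite[Conjecture 1.1]{Ga2} holds.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) follows from Proposition \ref{P:exact}, by factoring $T$ through its image.

For (ii), let $\Phi(\chi)\subset\Delta$. By \cite[Theorem 3.6]{Ga2}, the representation denoted there by $\pi_\Gamma$, with $\Gamma=\Gamma_S$, is our $\pi_S$. By \eqref{E:cells} and \cite[Corollary 6.5]{Ga2}, one has $\sigma_\Gamma=\Ind_{W(\chi)}^W\sigma_S$. Let $\OO$ be persistent, and let $w\in W(\chi)$ fix $y\in\OO$. Then $w[y]-y$ lies both in $Y_{Q,n}^{sc}$ and in the span of the simple coroots $\alpha^\vee$, $\alpha\in\Phi(\chi)$. So it is an integral combination of the corresponding $n_\alpha\alpha^\vee$, on which $\chi_0^{sc}$ is trivial. By \eqref{E:char}, the representations $\sigma_\tau^\OO$ and $\sigma_\msc{X}^\OO$ agree on $W(\chi)$. Now \eqref{E:Gao} follows from Theorem \ref{T:reg} and Frobenius reciprocity.

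Conversely, suppose that $\lambda=w[y]-y$ lies in $Y_{Q,n}$ but not in $Y_{Q,n}^{sc}$. After an unramified unitary twist of $\tau$, we may assume $\chi_0^{sc}=1$. Choose $\nu$ with $z_\alpha(\nu)=1$ for all $\alpha\in\Delta$. Then $\chi$ is regular and $\Phi(\chi)=\Delta$. Take a unitary character $\omega$ of $Y/Y_{Q,n}^{sc}$ with $\omega(w^{-1}\lambda)\neq1$, and view it as an unramified character of $T$. Replacing $\tau$ by $\tau\otimes\omega$ preserves these properties of $\chi$. It multiplies \eqref{E:scalar} by $\omega(w^{-1}\lambda)$, because $\sm_w\one_{\theta_y}$ acts on $V$ as $w_\rho$. So, for one of the two choices, the stabilizer of $y$ acts nontrivially on $E_{\theta_y}$. For that choice, Theorem \ref{T:reg} gives $\dim\Wh(\pi_\emptyset)_\OO=0$, whereas the right side of \eqref{E:Gao} is $1$.
\end{proof}

\subsection{A parametrization of the Whittaker space}
Let $\chi$ be regular, of any depth, with $\Phi(\chi)\subset\Delta$. Put $((x))=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $((x))=0$ for $x\in\Z$. For $\theta\in\msc{X}_\tau$ and $\beta\in\Phi_\tau$, choose any $\theta$-wall $H_{\beta,k}$ and define
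$$b_\beta(\theta)=\Big(\Big(\frac{\angb{\rho_\theta}{\beta}-k}{n_\beta}\Big)\Big),\qquad b(\theta)=\frac12\sum_{\beta\in\Phi_\tau^+}b_\beta(\theta).$$
Let $\Upsilon\in{\rm GL}(E)$ act on $E_\theta$ by $q^{b(\theta)}$. For $\lambda\in E^*$ and $S\subset\Phi(\chi)$, put
$$\mca{W}_\lambda=\lambda\circ\Upsilon^{-1}\circ J\in\Wh(I(\chi)),\qquad A_S=\set{\lambda\in E^*:\lambda\circ\sigma_\tau(w_\alpha)=-\lambda\text{ for all }\alpha\in S}.$$

\begin{prop}\label{P:model}
The representation $I(\chi)$ has a quotient $\pi_S^\natural$ that contains $\pi_S$ and satisfies $\Wh(\pi_S^\natural)=\set{\mca{W}_\lambda:\lambda\in A_S}$. Restriction to $\pi_S$ gives an isomorphism, compatible with $\OO$-parts,
$$A_S\Big/\sum_{\alpha\in\Phi(\chi)-S}A_{S\cup\set{\alpha}}\ \simeq\ \Wh(\pi_S).$$
\end{prop}
\begin{proof}
For $\alpha\in\Phi(\chi)$, let $I_\alpha\subset I(\chi)$ be the image of $\NN(w_\alpha,w_\alpha\nu)$. Put $\pi^\natural_S=I(\chi)/\sum_{\alpha\in S}I_\alpha$. Since $z_\alpha(\nu)=1$, one has
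$$\ev_\nu\circ(\s_{w_\alpha}+1)=2\,\NN(w_\alpha,w_\alpha\nu)\circ\ev_{w_\alpha\nu}.$$
By Lemma \ref{L:M} (ii), it follows that $M(\pi_S^\natural)$ is the module $M_S$ in the proof of Theorem \ref{T:reg}. So the constituents of $\pi_S^\natural$ are the $\pi_{S'}$ with $S'\supset S$, each occurring once. We get an exact sequence
\begin{equation}\label{E:seq}
0\to\pi_S\to\pi_S^\natural\to\bigoplus_{\alpha\in\Phi(\chi)-S}\pi^\natural_{S\cup\set{\alpha}}.
\end{equation}

Now take $\epsilon=1$ and $z=-1$ in \eqref{E:rank1}, so that $[z]=-q$. We claim that $e\in E_\theta$ is sent to a nonzero multiple of
\begin{equation}\label{E:image}
q^{b_\alpha(\theta)}e+\sigma_\tau(w_\alpha)e .
\end{equation}
If $H_{\alpha,1}$ is not a $\theta$-wall, this holds because $|\g_\alpha(\theta)|=q^{-1/2}$ and $b_\alpha(\theta)=(1-k_0)/n_\alpha-1/2$. If it is a $\theta$-wall, this holds because $\sigma_\tau(w_\alpha)e=e$.

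By Lemma \ref{L:m} (i), we have $b_{w_\alpha\beta}(w_\alpha[\theta])=b_\beta(\theta)$. Also $b_{-\beta}=-b_\beta$. Hence $b(w_\alpha[\theta])=b(\theta)-b_\alpha(\theta)$, and \eqref{E:image} is proportional to $\Upsilon(1+\sigma_\tau(w_\alpha))e$. Therefore
$$J(I_\alpha)=\Upsilon(1+\sigma_\tau(w_\alpha))E.$$
This describes $\Wh(\pi^\natural_S)$. Applying the exact functor $\Wh$ to \eqref{E:seq} finishes the proof.
\end{proof}

Suppose now that $\chi$ is also unramified, and that the orbit $\OO$ of $y$ is persistent. The set
$$W^y=\set{w\in W:w(\Phi_y\cap\Phi_+)\subset\Phi_+}$$
consists of the minimal length representatives of $W/W(\Phi_y)$. So $w\mapsto w[y]$ is a bijection $W^y\to\OO$. For $w\in W^y$, choose a nonzero $\lambda_w\in E^*$ supported on the line indexed by $w[y]$. Let $\mfr{L}(w)=\set{\alpha\in\Phi(\chi):w^{-1}\alpha<0}$. For $\Gamma=\Gamma_S$, the union of right cells $W_\Gamma$ of \cite{Ga2} is $\set{w\in W:\mfr{L}(w)=S}$. Define
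$$\Lambda_w=\sum_{u\in W(\mfr{L}(w))}\sgn(u)\,\lambda_w\circ\sigma_\tau(u)^{-1}.$$

\begin{thm}\label{T:basis}
The functionals $\mca{W}_{\Lambda_w}$ with $w\in W_\Gamma\cap W^y$ restrict to a basis of $\Wh(\pi_\Gamma)_\OO$. In particular, both sides of \eqref{E:Gao} equal $|W_\Gamma\cap W^y|$.
\end{thm}
\begin{proof}
Let $S\subset\Phi(\chi)$, let $\Phi_S$ be the set of roots in its span, and let $w\in W^y$. The stabilizer of $w[y]$ in $W(S)$ is $W(S)\cap W(w\Phi_y)$. This is the pointwise stabilizer of a subspace in the reflection group $W(w\Phi_y)$, so it is generated by reflections. Hence the $W(S)$-orbit of $w[y]$ is free exactly when $\Phi_S\cap w\Phi_y=\emptyset$. Since $W(\chi)$ acts on $E_\OO$ by the permutation representation, the dimension of $A_S\cap E_\OO^*$ is the number of free $W(S)$-orbits in $\OO$.

If the orbit of $w[y]$ is free, then $W(S)w\subset W^y$, because $W(S)$ preserves $\Phi_+-\Phi_S$. The longest element of this coset is its only element with $\mfr{L}\supset S$. Conversely, let $\mfr{L}(w)\supset S$. Then $w^{-1}$ makes every positive root of $\Phi_S$ negative, while it keeps every positive root of $w\Phi_y$ positive. So the orbit is free. It follows that
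$$\dim (A_S\cap E^*_\OO)=|\set{w\in W^y:\mfr{L}(w)\supset S}|.$$
It also follows that $\Lambda_w-\lambda_w$ is a combination of $\lambda_{w'}$ with $l(w')<l(w)$. Thus the $\Lambda_w$ are linearly independent, and those with $\mfr{L}(w)\supset S$ form a basis of $A_S\cap E_\OO^*$, for every $S$. Now apply Proposition \ref{P:model}.
\end{proof}

\section{Two explicit examples}\label{S:eg}

Let $G={\rm G}_2$, with $Q=1$ on short coroots. Let $Y'\subset Y$ be the sublattice of index $3$ spanned by the long coroots. If $c\in W$ has order $3$, then $(c-1)Y=Y'$ and $(c-1)Y'=3Y$. In both examples $\Phi_\tau$ has type $A_2$, and $W_\tau=W(\Phi_\tau)\simeq S_3$. We choose $\nu$ with $z_\beta(\nu)=1$ for $\beta\in\Delta_\tau=\set{\beta_1,\beta_2}$. Then $\chi$ is regular, and $\Phi(\chi)=\Delta_\tau$ is not conjugate to a subset of $\Delta$. The representation $\sigma_\emptyset$ is trivial, $\sigma_{\Delta_\tau}$ is the sign, and each $\sigma_{\set{\beta_i}}$ is irreducible of dimension two.

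\subsection{An unramified character}
Let $n=3m$. Then $Y_{Q,n}=Y_{Q,n}^{sc}=mY'$, so every orbit is persistent. Take $\chi_0$ unramified, with $\chi_0^{sc}$ of order $3$ and kernel $3mY$. Then $\Phi_\tau$ consists of the roots with short coroots.

We apply \eqref{E:char}. A reflection in $W_\tau$ has $m$ fixed points on $\msc{X}_{Q,n}$, each contributing $1$. The element $c$ has three fixed points, given by $y-\rho\in mY/mY'$. For these, $c[y]-y$ runs over $mY'/3mY$, so the contributions are the three cube roots of unity. The character of $\sigma_\tau$ at the identity, at a reflection and at $c$ is therefore $(3m^2,m,0)$. This gives the first row of Table \ref{Tab}.

The permutation character is $(3m^2,m,3)$, and it gives the wrong dimension for all four constituents. So the twist in $\sigma_\tau$ is needed even for persistent covers.

\subsection{A character of positive depth}
Let $p=3$, so that $3\nmid n$ and $Y_{Q,n}=nY$. Let $\omega$ be a ramified cubic character of $F^\times$; it has positive depth. Let $j:Y\to Y/Y'\simeq\Z/3\Z$ be the quotient map. Twisting the unramified character with $\chi_0^{sc}=1$, we obtain $\chi_0$ with $\chi_0(\wt{h}_\beta(a^n))=\omega(a)^{j(\beta^\vee)}$. Then $\Phi_\tau$ consists of the roots with long coroots.

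The group $W_\tau$ acts affinely on the $Y/nY$-torsor $\msc{X}_\tau$. Let $\alpha\in\Delta\cap\Phi_\tau$, and let $H_{\alpha,k}$ be a $\theta$-wall. Then $w_\alpha[\theta]$ is the translate of $\theta$ by $(1-k)\alpha^\vee$. So $w_\alpha$ fixes $\theta$ exactly when $H_{\alpha,1}$ is a $\theta$-wall. This happens for $n$ characters $\theta$, and $w_\alpha$ acts trivially on the corresponding lines. By conjugation, the same holds for every reflection in $W_\tau$.

As $c-1$ is invertible on $Y/nY$, the element $c$ has a single fixed point. This point is fixed by all of $W_\tau$, so $c$ acts trivially on its line. The character of $\sigma_\tau$ is therefore $(n^2,n,1)$, which gives the second row of Table \ref{Tab}.

\begin{table}[!htbp]
\caption{$\dim\Wh(\pi_S)$ for the two examples}\label{Tab}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
 & $\pi_\emptyset$ & $\pi_{\set{\beta_1}}$ & $\pi_{\set{\beta_2}}$ & $\pi_{\Phi(\chi)}$\\
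\hline
$n=3m$, unramified & $\frac{m(m+1)}{2}$ & $m^2$ & $m^2$ & $\frac{m(m-1)}{2}$\\
\hline
$p=3$, positive depth & $\frac{(n+1)(n+2)}{6}$ & $\frac{n^2-1}{3}$ & $\frac{n^2-1}{3}$ & $\frac{(n-1)(n-2)}{6}$\\
\hline
\end{tabular}
\end{table}

\end{document}
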